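\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of exponentially many peaks\\ in the mixed even $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Handschy and Lerman proved that every positive energy level of the mixed even $p$-spin model, up to the maximal one, carries exponentially many nearly equidistant configurations, and they identified the common magnetization and overlap. We give a short proof of this theorem at every external field. Two weakly correlated copies of the model are handled by Gaussian comparison, and analytic continuation in the correlation does the rest. The proof uses no two-replica Guerra-Talagrand bound, no uniqueness of the Parisi measure, and no regularity theory for the Parisi PDE.
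\end{abstract}

\tableofcontents

\section{Introduction}

A characteristic feature of mean field spin glasses is that their Hamiltonians come close to the maximum at many distant configurations. For the Sherrington-Kirkpatrick model, Chatterjee \cite{Cha} found a logarithmic number of nearly orthogonal peaks, and Ding-Eldan-Zhai \cite{DEZ} found polynomially many. Chen-Handschy-Lerman \cite{CHL} reached an exponential number, for all even mixtures and all energy levels.

The proof in \cite{CHL} passes through disorder chaos for the ground state. Following the work of Chen \cite{C13,C17} at positive temperature, it bounds the energy of two coupled systems by a two-dimensional Parisi PDE and analyzes this PDE by stochastic control. Eldan \cite{Eld} later gave a short proof of ground state chaos, but his theorem concerns zero field and does not provide the exponential tail that is needed to count peaks. Our purpose is to give a short proof of the full landscape theorem of \cite{CHL}.

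\subsection{The model and the Parisi formula}

For $\sigma,\tau\in\Sigma_N=\{-1,+1\}^N$, write $R(\sigma,\tau)=N^{-1}\sigma\cdot\tau$ and $m_N(\sigma)=N^{-1}\sum_i\sigma_i$. Let $H_N$ be the centered Gaussian field on $\Sigma_N$ with
\[
\e H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau)),\qquad \xi(s)=\sum_{p\in2\mathbb N}c_p^2s^p,\qquad 0<\sum_{p\in 2\mathbb N}2^pc_p^2<\infty.
\]
The function $\xi$ is nonnegative and convex on $[-1,1]$. Set
\[
H_N^h=H_N+hNm_N,\qquad M(h)=\lim_{N\to\infty}\frac1N\e\max_{\Sigma_N}H_N^h.
\]

Let $\mathcal U$ be the set of nonnegative, nondecreasing, right-continuous, integrable functions on $[0,1)$, with the $L^1$ distance. Let $B_s=W(\xi'(s))$, where $W$ is a standard Brownian motion. For a step function $\gamma\in\mathcal U$, the equation
\begin{equation}\label{pde}
\partial_s\Phi_\gamma=-\frac{\xi''(s)}2\bigl(\partial_{xx}\Phi_\gamma+\gamma(s)(\partial_x\Phi_\gamma)^2\bigr),\qquad \Phi_\gamma(1,x)=|x|,
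\end{equation}
is solved by the recursion
\begin{equation}\label{CH}
\Phi_\gamma(s,x)=\frac1\zeta\log\e\exp\zeta\Phi_\gamma(s',x+B_{s'}-B_s)\quad\text{if $\gamma=\zeta$ on $[s,s')$},
\end{equation}
read as a plain expectation when $\zeta=0$. One has $\|\Phi_\gamma-\Phi_{\gamma'}\|_\infty\le2\xi''(1)\|\gamma-\gamma'\|_1$, and this defines $\Phi_\gamma$ on all of $\mathcal U$ by continuity \cite[Corollary 2]{AC}. The Parisi formula \cite{Tal}, in the zero temperature form of Auffinger-Chen \cite[Theorem 1]{AC}, states that for $h\in\mathbb R$,
\begin{equation}\label{parisi}
M(h)=\min_{\gamma\in\mathcal U}\mathcal P_h(\gamma),\qquad \mathcal P_h(\gamma)=\Phi_\gamma(0,h)-\frac12\int_0^1s\xi''(s)\gamma(s)\,ds.
\end{equation}
A minimizer is constructed in the proof of the lower bound in \cite{AC}. Throughout the paper we fix $h\ge0$ and any minimizer $\gamma_h$, and put
\[
q_h=\inf\{s\in[0,1):\gamma_h(s)>0\},\qquad \inf\emptyset:=1.
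\]
This is the overlap constant of \cite{CHL}, the smallest point in the support of the Parisi measure.

\subsection{Energy landscape}

The following is \cite[Theorem 1]{CHL}, together with the facts about $M$ and $q_h$ that accompany it.

\begin{theorem}\label{main}
The function $M$ is differentiable. We have $q_0=M'(0)=0$, and $0<q_h<1$ if $h>0$. Let $h\ge0$ and $E(h)=M(h)-hM'(h)$. For every $\varepsilon>0$ there is $K=K(h,\xi,\varepsilon)>0$ such that for all $N\ge1$, with probability at least $1-Ke^{-N/K}$, some set $S_N(h)\subset\Sigma_N$ satisfies:
\begin{itemize}
\item[$(i)$] $|S_N(h)|\ge e^{N/K}$;
\item[$(ii)$] $|H_N(\sigma)/N-E(h)|<\varepsilon$ for all $\sigma\in S_N(h)$;
\item[$(iii)$] $|m_N(\sigma)-M'(h)|<\varepsilon$ for all $\sigma\in S_N(h)$;
\item[$(iv)$] $|R(\sigma,\sigma')-q_h|<\varepsilon$ for all distinct $\sigma,\sigma'\in S_N(h)$.
\end{itemize}
\end{theorem}

We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ke^{-N/K}$ for some $K$ independent of $N$. It holds \emph{uniformly} in a parameter if $K$ does not depend on that parameter. Since $K$ can be enlarged, we may always assume that $N$ is large.

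\subsection{Chaos in disorder}

We work at fixed magnetization and low positive temperature. Among the $N+1$ level sets of $m_N$, let $A=A_N$ be one that maximizes $\e\max_AH_N^h$. This set is deterministic, and we write $\bar m_N$ for the value of $m_N$ on it. Given $\beta>0$, a \emph{Gibbs sample} for a field $X$ is a point $\sigma\in A$ drawn with probability proportional to $e^{\beta X(\sigma)}$. Samples are always drawn independently given the fields.

Let $H_N^1,H_N^2,\dots$ be independent copies of $H_N$. For $t\in[0,1]$ let $\sigma_t^\ell$ be a Gibbs sample for
\[
H_{N,t}^\ell=\sqrt t\,H_N+\sqrt{1-t}\,H_N^\ell,
\]
and set $R_t=R(\sigma_t^1,\sigma_t^2)$.

\begin{theorem}\label{chaos}
There is a continuous function $Q$ on $[0,1]$ with $Q(1)=q_h$ and the following property. Given $t\in(0,1)$ and $\varepsilon>0$, for every sufficiently large $\beta$ we have $|R_t-Q(t)|<\varepsilon$ w.o.p.
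\end{theorem}

This is all the chaos that Theorem \ref{main} requires. We neither use nor reprove the results of \cite{CHL} on chaos and fluctuations of the exact ground state.

\subsection{Main ideas of proofs}

The first idea is that only small $t$ needs to be studied. The moment $\e(R_t-Q(t))^{2k}$ extends to a holomorphic function on the unit disc, bounded by $4^k$. By the maximum principle, smallness on a short segment $[0,t_0]$ propagates to every $t<1$. Taking $k$ proportional to $N$ preserves exponential tails. The principle that chaos for large perturbations implies chaos for small ones is due to Chatterjee \cite{Cha}, and it is also used in \cite{Eld}. Those papers rely on log-convexity of uncentered moments, which is suited to an overlap near zero. Analyticity allows a moving center $Q(t)$.

The second idea is that for $h>0$, the restriction of $H_N$ to $A$ contains a Gaussian external field. When $t$ is small, one Gaussian comparison moves all the correlation between the two systems into this field. Given the fields, the systems are then independent, and Guerra's bound \cite{Gue} for a single system locates their overlap. Splitting off a field in this way is familiar from the work of Subag \cite{Sub} and Chen-Panchenko-Subag \cite{CPS} on bands. Independent interactions with correlated fields were studied by Chen-Dey-Panchenko \cite[Proposition 1]{CDP}, using a two-dimensional PDE; our Lemma \ref{decoupled} is an analogue of their result. For $h=0$ the estimate at small $t$ is a version of Chatterjee's.

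The fixed point equation for $Q$ and the conclusions of Section \ref{sec:parisi} are essentially known from \cite{C13,C17,CHL}; we derive them directly from Duhamel's formula. The passage from chaos to peaks in Section \ref{sec:peaks} is that of \cite{Cha,CHL}. From spin glass theory we import only the facts from \cite{AC} recalled above and the textbook identity \eqref{rpc} for Ruelle cascades.

\subsection{Organization of the paper}

Section \ref{sec:parisi} identifies $M'(h)$ and $q_h$ and constructs $Q$. Section \ref{sec:chaos} proves Theorem \ref{chaos}, first for small $t$ and then for all $t$. Section \ref{sec:peaks} deduces Theorem \ref{main}.

\section{Parisi formula}\label{sec:parisi}

\subsection{Differentiability}

The function $\Phi_\gamma$ is continuous. For each $s$, the function $\Phi_\gamma(s,\cdot)$ is even, convex, $1$-Lipschitz and at least $|x|$, and it depends only on the restriction of $\gamma$ to $[s,1)$. Let $u_\gamma(s,\cdot)$ be its right derivative, which increases from $-1$ to $1$. For $b\in[0,1]$ we have Duhamel's formula
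\begin{equation}\label{duhamel}
\Phi_\gamma(0,x)=\e\Phi_\gamma(b,x+B_b)+\frac12\int_0^b\xi''(s)\gamma(s)\,\e u_\gamma(s,x+B_s)^2\,ds.
\end{equation}
Writing $\Phi=\Phi_{\gamma_h}$ and $u=u_{\gamma_h}$, we also have
\begin{equation}\label{heat}
\Phi(s,x)=\e\Phi(s',x+B_{s'}-B_s),\qquad 0\le s\le s'\le q_h,
\end{equation}
and the same relation for $u$. For step functions, these facts follow from \eqref{CH} and from It\^o's formula applied to \eqref{pde}. They pass to the limit along $\min(n,\lfloor n\gamma\rfloor/n)$. For \eqref{duhamel} one uses the following standard fact \cite[Theorem 24.5]{Roc}.
\begin{itemize}
\item[$(*)$] If convex functions $f_n$ on $\mathbb R$ converge pointwise to $f$, if $x_n\to x$, and if $f$ is differentiable at $x$, then the right derivatives of $f_n$ at $x_n$ converge to $f'(x)$.
\end{itemize}

\begin{lemma}\label{diff}
For each $\gamma\in\mathcal U$, the function $\Phi_\gamma(0,\cdot)$ is differentiable. Moreover $M'(h)$ exists and equals $u(0,h)$, which is zero for $h=0$ and positive for $h>0$.
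\end{lemma}

\begin{proof}
Take $b=1$ in \eqref{duhamel}. If $|\phi|\le1$ and $s>0$, then $x\mapsto\e\phi(x+B_s)$ is smooth, with derivative bounded by $\xi'(s)^{-1/2}$. Since $\xi''\gamma/\sqrt{\xi'}$ is integrable, we may differentiate under the integral. The convex function $M$ lies below the differentiable function $x\mapsto\mathcal P_x(\gamma_h)$ and touches it at $h$. Hence $M'(h)=u(0,h)$, and this vanishes at $h=0$ by evenness.

The integral in \eqref{duhamel} is nondecreasing in $x\ge0$, because $u_\gamma(s,y)^2$ agrees a.e.\ with a nondecreasing function of $|y|$. So $u(0,h)\ge\e\sgn(h+B_1)>0$ for $h>0$.
\end{proof}

\subsection{Optimality}

Define $\Gamma_\gamma(s)=\e u_\gamma(s,h+B_s)^2$ and $\Gamma=\Gamma_{\gamma_h}$. By $(*)$ and bounded convergence, $\Gamma_\gamma(s)$ is jointly continuous on $\mathcal U\times[0,1]$. Here we use that $B_s$ has a density for $s>0$, and Lemma \ref{diff} for $s=0$.

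Recall Mehler's formula. If $g^1,g^2$ are jointly Gaussian standard vectors with cross covariance $\rho I$, and $\phi=\sum_n\phi_n$ is the Hermite expansion by degree of a square integrable function, then
\begin{equation}\label{mehler}
\e\phi(g^1)\phi(g^2)=\sum_{n\ge0}\rho^n\,\e\phi_n(g^1)^2.
\end{equation}
Suppose that $q_h>0$. For $r\le q_h$, let $(z^1,z^2)$ be a centered Gaussian pair with variances $\xi'(r)$ and covariance $c$, and put
\begin{equation}\label{psi}
\psi(c)=\e u(r,h+z^1)\,u(r,h+z^2).
\end{equation}
By \eqref{heat}, this does not depend on $r$ as long as $|c|\le\xi'(r)$. Taking $c=\xi'(r)$ gives $\Gamma=\psi\circ\xi'$ on $[0,q_h]$. Taking $r=q_h$ and using \eqref{mehler} shows that $\psi$ is a power series with nonnegative coefficients, convergent for $|c|\le\xi'(q_h)$. Infinitely many coefficients are positive, since the bounded nonconstant function $u(q_h,\cdot)$ is not a polynomial. Thus $\Gamma$ is increasing and strictly convex on $[0,q_h]$.

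\begin{proposition}\label{opt}
We have $\Gamma(q_h)=q_h<1$, and $\Gamma(s)>s$ for $0\le s<q_h$. Consequently $q_0=0$, and $q_h\ge M'(h)^2>0$ for $h>0$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\in\mathcal U$ agrees with $\gamma_h$ on $[b,1)$, where $b\ge q_h$. By \eqref{duhamel}, the inequality $\mathcal P_h(\gamma)\ge\mathcal P_h(\gamma_h)$ reads
\begin{equation}\label{var}
\int_0^b\xi''(s)\gamma(s)\bigl(\Gamma_\gamma(s)-s\bigr)ds\ge\int_{q_h}^b\xi''(s)\gamma_h(s)\bigl(\Gamma(s)-s\bigr)ds.
\end{equation}
If $q_h<1$, take $\gamma=\gamma_h1_{[b,1)}$. The left side vanishes and $\xi''\gamma_h>0$ on $(q_h,b)$, so letting $b\downarrow q_h$ gives $\Gamma(q_h)\le q_h$. This inequality is trivial if $q_h=1$. It proves the first assertion when $q_h=0$, so assume $q_h>0$.

For $r<q_h$ and $\eta>0$, take $\gamma=\max(\gamma_h,\eta1_{[r,1)})$ and $b=\inf\{s:\gamma_h(s)\ge\eta\}$. Then $\gamma=\eta$ on $[r,b)$, and the right side of \eqref{var} is at least $-\eta\xi''(1)(b-q_h)$. Divide by $\eta$ and let $\eta\downarrow0$. Since $b\to q_h$ and $\gamma\to\gamma_h$, we get
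\[
\int_r^{q_h}\xi''(s)\bigl(\Gamma(s)-s\bigr)ds\ge0.
\]
If $\Gamma(r)\le r$, strict convexity would give $\Gamma(s)<s$ on $(r,q_h)$, contradicting this. Hence $\Gamma(r)>r$ for all $r<q_h$, and $\Gamma(q_h)=q_h$ by continuity.

Suppose that $q_h=1$, so that $u(q_h,\cdot)=\sgn$. In \eqref{psi} with $r=1$ and $c=\xi'(s)$, the variables $z^\pm=(z^1\pm z^2)/2$ are independent with variances $(\xi'(1)\pm\xi'(s))/2$. Therefore
\[
1-\Gamma(s)=2\p\bigl(|h+z^+|<|z^-|\bigr)
\]
is of order $\sqrt{1-s}$ as $s\uparrow1$. This contradicts $\Gamma(s)>s$, so $q_h<1$.

The last assertion follows from $\Gamma(0)=M'(h)^2$, Lemma \ref{diff}, and the monotonicity of $\Gamma$ on $[0,q_h]$.
\end{proof}

\subsection{Determination of $Q$}

For $h=0$ we set $Q\equiv0$. For $h>0$ we use the following function.

\begin{lemma}\label{Q}
Let $h>0$. There is a power series $Q$ with nonnegative coefficients such that $Q(1)=q_h$ and $Q(t)=\psi(t\xi'(Q(t)))$ for $t\in[0,1]$.
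\end{lemma}

\begin{proof}
Let $Q_0=0$ and $Q_{n+1}(t)=\psi(t\xi'(Q_n(t)))$. By induction, the coefficients of $Q_n$ are nonnegative and nondecreasing in $n$, and $Q_{n+1}(1)=\Gamma(Q_n(1))\le q_h$. By monotone convergence, the coefficientwise limit $Q$ solves the equation. In particular $Q(1)$ is a fixed point of $\Gamma$ in $[0,q_h]$, so it equals $q_h$ by Proposition \ref{opt}.
\end{proof}

\section{Establishing disorder chaos}\label{sec:chaos}

\subsection{Gaussian inequalities}

We use two standard tools. First, if $X$ is a Gaussian vector with variances at most $v$, and $F$ is either $\max_iX_i$ or $\log\sum_ie^{X_i}$, then (see \cite{BLM})
\begin{equation}\label{conc}
\p(|F-\e F|\ge x)\le2e^{-x^2/(2v)}.
\end{equation}
Second, if $X,Y$ are centered Gaussian vectors with $\e(X_i-X_j)^2\le\e(Y_i-Y_j)^2+D$ for all $i,j$, then for any weights $w_i>0$,
\begin{equation}\label{comp}
\e\log\sum_iw_ie^{X_i}\le\e\log\sum_iw_ie^{Y_i}+\frac D4.
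\end{equation}
Indeed, take $X,Y$ independent and interpolate along $\sqrt\lambda X+\sqrt{1-\lambda}\,Y$. By integration by parts, the derivative in $\lambda$ is a Gibbs average of $\frac14\bigl(\e(X_i-X_j)^2-\e(Y_i-Y_j)^2\bigr)$. Countable index sets follow by monotone convergence.

Applying \eqref{conc} on each of the $N+1$ level sets of $m_N$ gives the first of the limits
\begin{equation}\label{slice}
\frac1N\e\max_AH_N^h\to M(h),\qquad \bar m_N\to M'(h).
\end{equation}
It implies that every limit point $m$ of $\bar m_N$ satisfies $M(x)\ge M(h)+(x-h)m$ for all $x$, which gives the second.

Let $X$ be a Gaussian field on $A$ with variances $O(N)$ and $\e\max_AX=\e\max_AH_N^h$. The configurations with $X(\sigma)<\max_AX-N/\beta$ have Gibbs mass at most $2^Ne^{-N}$. By \eqref{conc} and \eqref{slice}, a Gibbs sample $\sigma$ for $X$ therefore satisfies
\begin{equation}\label{energy}
|X(\sigma)/N-M(h)|\le2/\beta\quad\text{w.o.p.}
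\end{equation}

\subsection{Systems coupled through an external field}\label{sec:field}

In this subsection $h>0$. Fix $r=M'(h)^2/2$ and $a=\xi'(r)$. Then $0<r<q_h$, and $r\le\bar m_N^2$ for large $N$. On $A$, the kernel
\[
R(\sigma,\tau)-\bar m_N^2=\frac1N\sum_i(\sigma_i-\bar m_N)(\tau_i-\bar m_N)
\]
is positive semidefinite, and so are its entrywise powers. The function $\xi(s)-as+a$ has nonnegative Taylor coefficients at $\bar m_N^2$, because $a\le\xi'(\bar m_N^2)$. Hence there is a centered Gaussian field $G$ on $A$ with
\[
\e G(\sigma)G(\tau)=N\bigl(\xi(R)-aR+a\bigr),\qquad R=R(\sigma,\tau).
\]
If $z\sim N(0,aI_N)$ is independent of $G$, then $G(\sigma)+z\cdot\sigma$ has covariance $N\xi(R)+Na$. So on $A$ it has the law of $H_N$ plus an independent centered Gaussian variable that does not depend on $\sigma$.

Define
\[
f(x)=\Phi(r,x)-\frac12\int_0^1s\xi''(s)\gamma_h(s)\,ds.
\]
By \eqref{heat} and \eqref{parisi}, $f$ is smooth and
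\begin{equation}\label{f}
|f'|\le1,\qquad |f''|\le L:=(\xi'(q_h)-a)^{-1/2},\qquad \e f(h+z_1)=M(h).
\end{equation}
The next lemma is Guerra's bound \cite{Gue} for $G$. We include the usual proof, in the form given by Aizenman-Sims-Starr \cite{ASS}.

\begin{lemma}\label{guerra}
For every $y\in\mathbb R^N$, we have $\e\max_{\sigma\in A}\bigl(G(\sigma)+y\cdot\sigma\bigr)\le\sum_if(y_i)$.
\end{lemma}

\begin{proof}
By continuity, we may replace $\gamma_h$ in the definition of $f$ by a step function $\gamma$ that vanishes on $[0,r)$ and equals $\zeta_j$ on $[s_{j-1},s_j)$, where $r=s_0<\dots<s_k=1$ and $0<\zeta_1<\dots<\zeta_k$.

For $b>\zeta_k$, let $(w_\alpha)_{\alpha\in\mathbb N^k}$ be the Ruelle probability cascade with parameters $\zeta_1/b,\dots,\zeta_k/b$. We need one property of these random weights \cite[Theorem 2.9]{Pan}. Attach independent standard Gaussian vectors $g_{\alpha|j}$ to the initial segments $\alpha|j=(\alpha_1,\dots,\alpha_j)$, independently of the weights. For a Lipschitz function $U_k(g_1,\dots,g_k)$, define $U_{j-1}=\zeta_j^{-1}\log\e_{g_j}e^{\zeta_jU_j}$ recursively. Then
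\begin{equation}\label{rpc}
\frac1b\e\log\sum_\alpha w_\alpha\exp bU_k(g_{\alpha|1},\dots,g_{\alpha|k})=U_0.
\end{equation}

Put $\theta(s)=s\xi'(s)-\xi(s)$, so that $\theta'(s)=s\xi''(s)$. Let $\rho=\rho(\alpha,\alpha')$ equal $s_j$ when the longest common initial segment of $\alpha$ and $\alpha'$ has length $j$. Summing independent Gaussian variables along initial segments, we construct fields $Z_1,\dots,Z_N,V$ on $\mathbb N^k$, independent of each other and of $G$, with
\[
\e Z_i(\alpha)Z_i(\alpha')=\xi'(\rho)-a,\qquad \e V(\alpha)V(\alpha')=N\bigl(\theta(\rho)-\theta(r)\bigr).
\]
The covariance of $G(\sigma)+V(\alpha)$ minus that of $\sigma\cdot Z(\alpha)$ is a constant plus
\[
N\bigl(\xi(R)-\xi(\rho)-\xi'(\rho)(R-\rho)\bigr).
\]
This is nonnegative by convexity, and it vanishes on the diagonal, where $R=\rho=1$. So the first field has smaller increments. Apply \eqref{comp} given the weights, and bound the resulting sum over $\sigma$ by $2^N$ times its largest term:
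\begin{multline*}
\frac1b\e\log\sum_{\sigma\in A}e^{b(G(\sigma)+y\cdot\sigma)}+\frac1b\e\log\sum_\alpha w_\alpha e^{bV(\alpha)}\\
\le\frac{N\log2}b+\frac1b\e\log\sum_\alpha w_\alpha e^{b\sum_i|y_i+Z_i(\alpha)|}.
\end{multline*}
By \eqref{rpc}, the second term on the left is $\frac N2\sum_j\zeta_j(\theta(s_j)-\theta(s_{j-1}))=\frac N2\int_0^1s\xi''\gamma\,ds$. By \eqref{rpc} and \eqref{CH}, the last term is $\sum_i\Phi_\gamma(r,y_i)$. Let $b\to\infty$.
\end{proof}

For $|c|\le a$, let $(z_i^1,z_i^2)_{i\le N}$ be i.i.d.\ centered Gaussian pairs with variances $a$ and covariance $c$, and put $y_i^j=h+z_i^j$. Let $G^1,G^2$ be copies of $G$, independent of each other and of these pairs. For $j=1,2$, let $\tau^j$ be a Gibbs sample for
\[
Y^j(\sigma)=G^j(\sigma)+y^j\cdot\sigma.
\]

\begin{lemma}\label{decoupled}
Let $C=9+2L$. For each $\beta>0$, we have $|R(\tau^1,\tau^2)-\psi(c)|\le C\beta^{-1/2}$ w.o.p., uniformly in $|c|\le a$.
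\end{lemma}

\begin{proof}
Write $m^j=(f'(y_i^j))_{i\le N}$. Let $v\in[-1,1]^N$ be any random vector such that $(v,y^j)$ is independent of $G^j$, and let $\lambda=\pm\beta^{-1/2}$. Then w.o.p., uniformly in $v$ and $c$,
\begin{align*}
N\Bigl(M(h)-\frac2\beta\Bigr)+\lambda v\cdot\tau^j
&\le\max_{\sigma\in A}\bigl(G^j(\sigma)+(y^j+\lambda v)\cdot\sigma\bigr)\\
&\le\sum_if(y_i^j+\lambda v_i)+\frac N\beta\\
&\le N\Bigl(M(h)+\frac2\beta\Bigr)+\lambda v\cdot m^j+NL\lambda^2.
\end{align*}
The first inequality follows from \eqref{energy}. The second is Lemma \ref{guerra} together with \eqref{conc}, conditionally on $(v,y^j)$. The third follows from Taylor's formula, \eqref{f}, and the Chernoff bound for the i.i.d.\ sum $\sum_if(y_i^j)$. Using both signs of $\lambda$, we obtain
\[
|v\cdot(\tau^j-m^j)|\le(4+L)\beta^{-1/2}N\quad\text{w.o.p.}
\]
Apply this with $j=1$, $v=\tau^2$, and then with $j=2$, $v=m^1$. It follows that $R(\tau^1,\tau^2)$ is w.o.p.\ within $(8+2L)\beta^{-1/2}$ of $N^{-1}m^1\cdot m^2$. The latter is an average of i.i.d.\ variables in $[-1,1]$, with mean $\psi(c)$ by \eqref{psi}. Hoeffding's inequality finishes the proof.
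\end{proof}

\subsection{Control of the overlap for small $t$}

\begin{proposition}\label{small}
The following statements hold.
\begin{itemize}
\item[$(i)$] Let $h=0$ and $\beta>0$. There is $t_0\in(0,1)$ such that for every $\delta>0$, we have $|R_t|\le\delta$ w.o.p., uniformly in $t\in[0,t_0]$.
\item[$(ii)$] Let $h>0$. There is $t_0\in(0,1)$ such that for every $\beta>0$, we have $|R_t-Q(t)|\le2C\beta^{-1/2}$ w.o.p., uniformly in $t\in[0,t_0]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $s$ be one of the at most $N+1$ values of $R$ on $A^2$, and let $p_t(s)$ be the probability that $R_t=s$ given the fields. Then
\begin{equation}\label{logp}
\log p_t(s)=\log\sum_{\substack{\sigma,\tau\in A\\R(\sigma,\tau)=s}}e^{\beta(H_{N,t}^1(\sigma)+H_{N,t}^2(\tau))}-\sum_{j=1,2}\log\sum_{\sigma\in A}e^{\beta H_{N,t}^j(\sigma)}.
\end{equation}
It suffices to find $\eta>0$ such that, for large $N$,
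\begin{equation}\label{goal}
\e\log p_t(s)\le-\eta N
\end{equation}
for all $t\le t_0$ and all $s$ outside the asserted interval. Indeed, \eqref{conc} then gives $p_t(s)\le e^{-\eta N/2}$ w.o.p., uniformly in these $t$ and $s$, and we can sum $\e p_t(s)$ over $s$.

We apply \eqref{comp} to the first term of \eqref{logp}. Suppose that $X^1,X^2$ are jointly Gaussian centered fields on $A$, that each has increments distributed as those of $H_N$, and that $\e X^1(\sigma)X^2(\tau)=N\kappa(R(\sigma,\tau))$. Replacing $H_{N,t}^j$ by $X^j$ does not change the expectation of the last sum in \eqref{logp}. Between two pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ of overlap $s$, the increment of $X^1(\sigma)+X^2(\tau)$ has variance
\begin{equation}\label{incr}
d+2N\bigl(2\kappa(s)-\kappa(R(\sigma,\tau'))-\kappa(R(\sigma',\tau))\bigr),
\end{equation}
where $d$ does not depend on $\kappa$. Our fields have $\kappa=t\xi$.

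$(i)$ Compare with $\kappa=0$. Since $0\le\xi(x)\le\xi(1)x^2$ on $[-1,1]$, \eqref{comp} and Jensen's inequality give
\[
\e\log p_t(s)\le\log\p(R_0=s)+\beta^2t\xi(1)s^2N.
\]
At $t=0$ the two samples are independent, and they are uniform on $A$ by permutation symmetry. Since $\bar m_N\to0$, Hoeffding's inequality gives
\[
\p(R_0=s)\le\frac{2^N}{|A|}e^{-Ns^2/2}=e^{-Ns^2/2+o(N)}.
\]
Thus \eqref{goal} holds for $|s|>\delta$, with $\eta=\delta^2/8$, once $\beta^2t_0\xi(1)\le1/4$.

$(ii)$ Since $a<\xi'(q_h)$, the derivative $\psi'(a)$ is finite. Choose $t_0\in(0,1)$ so that
\[
t_0\xi'(1)\le a,\qquad t_0\xi''(1)\psi'(a)\le1/2.
\]
Given $t\le t_0$ and $s$, let $c=t\xi'(s)\in[-a,a]$. Compare with the fields $Y^1,Y^2$ of Subsection \ref{sec:field}, after subtracting their mean, which is constant on $A$. They have $\kappa(x)=cx$. By convexity, $t\xi(s)-t\xi(x)\le c(s-x)$ for all $x\in[-1,1]$. In view of \eqref{incr}, we may use \eqref{comp} with $D=0$, and Jensen's inequality then yields
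\begin{equation}\label{reduce}
\e\log p_t(s)\le\log\p\bigl(R(\tau^1,\tau^2)=s\bigr).
\end{equation}
The map $x\mapsto\psi(t\xi'(x))$ is $\frac12$-Lipschitz on $[-1,1]$ and fixes $Q(t)$. Hence $|s-\psi(c)|\ge|s-Q(t)|/2$. If $|s-Q(t)|>2C\beta^{-1/2}$, Lemma \ref{decoupled} bounds the right side of \eqref{reduce} by $\log K-N/K$, with $K$ independent of $s$ and $t$. This is \eqref{goal}.
\end{proof}

\subsection{Analytic continuation and proof of Theorem \ref{chaos}}

Let $\mathbb D$ be the open unit disc and let $t_0\in(0,1)$. Let $\omega$ be the continuous function on $\overline{\mathbb D}$ that equals $1$ on $[0,t_0]$, equals $0$ on the unit circle, and is harmonic elsewhere. It exists because both boundary components of $\mathbb D\setminus[0,t_0]$ are nondegenerate continua \cite[Chapter 4]{Ran}. It depends only on $t_0$, and it is positive on $\mathbb D$ by the minimum principle.

\begin{lemma}\label{cont}
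Fix $\beta>0$ and $\delta\in(0,1)$. Suppose that $|R_t-Q(t)|\le\delta$ w.o.p., uniformly in $t\in[0,t_0]$. Then for each $t\in(0,1)$, we have $|R_t-Q(t)|<4\delta^{\omega(t)}$ w.o.p.
\end{lemma}

\begin{proof}
For $I=(i_1,\dots,i_n)\in\{1,\dots,N\}^n$, let $\phi_I(X)\in[-1,1]$ be the Gibbs average of $\sigma_{i_1}\cdots\sigma_{i_n}$ for the field $X$. Then
\[
\e R_t^n=N^{-n}\sum_I\e\phi_I(H_{N,t}^1)\,\phi_I(H_{N,t}^2).
\]
The two fields are, in law, the images under one linear map of standard Gaussian vectors with correlation $t$. By \eqref{mehler}, $\e R_t^n$ is a power series in $t$ whose coefficients are nonnegative and have sum at most $1$. The same is true of $Q(t)$. Therefore
\[
\varphi(t):=\e\Bigl(\frac{R_t-Q(t)}2\Bigr)^{2k}=4^{-k}\sum_{n=0}^{2k}\binom{2k}n(-Q(t))^{2k-n}\,\e R_t^n
\]
extends to a function that is continuous on $\overline{\mathbb D}$, holomorphic in $\mathbb D$, and bounded in modulus by $1$.

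On $[0,t_0]$, the hypothesis gives $0\le\varphi\le(\delta/2)^{2k}+Ke^{-N/K}$. Take $k=\lfloor\eta N\rfloor$, where $0<2\eta\log(2/\delta)<1/K$. For large $N$, we then have $|\varphi|\le\delta^{2k}$ on $[0,t_0]$. The function $\log|\varphi|-2k\omega\log\delta$ is subharmonic in $\mathbb D\setminus[0,t_0]$ and nonpositive on its boundary. By the maximum principle, $|\varphi|\le\delta^{2k\omega}$ throughout $\mathbb D$; this is the classical two-constants theorem. Markov's inequality now gives
\[
\p\bigl(|R_t-Q(t)|\ge4\delta^{\omega(t)}\bigr)\le\frac{\varphi(t)}{(2\delta^{\omega(t)})^{2k}}\le4^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{chaos}]
We combine Proposition \ref{small} with Lemma \ref{cont}. If $h=0$, fix any $\beta$, take $t_0$ from part $(i)$, and choose $\delta\in(0,1)$ with $4\delta^{\omega(t)}\le\varepsilon$. If $h>0$, take $t_0$ from part $(ii)$ and put $\delta=2C\beta^{-1/2}$. In this case $C$ and $\omega(t)$ do not depend on $\beta$, so $\delta<1$ and $4\delta^{\omega(t)}\le\varepsilon$ for all large $\beta$.
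\end{proof}

\section{Establishing exponentially many peaks}\label{sec:peaks}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The assertions about $M$, which is even, and about $q_h$ follow from Lemma \ref{diff} and Proposition \ref{opt}. We may assume that $\varepsilon<1-q_h$. Choose $t\in(0,1)$ so close to $1$ that
\[
|Q(t)-q_h|<\varepsilon/2,\qquad v:=(2-2\sqrt t)\,\xi(1)<\varepsilon^2/16.
\]
Then choose $\beta>8/\varepsilon$ for which Theorem \ref{chaos} holds with $\varepsilon/2$ in place of $\varepsilon$. By \eqref{slice}, we may assume that $N$ is so large that $(1+h)|\bar m_N-M'(h)|<\varepsilon/4$.

The field $H_{N,t}^\ell-H_N$ has variance $Nv$. By a union bound, its absolute value is at most $2\sqrt vN<\varepsilon N/2$ on all of $\Sigma_N$, except with probability $2^{N+1}e^{-2N}$. Together with \eqref{energy} for $X=H_{N,t}^\ell+hN\bar m_N$, this shows that w.o.p.
\begin{equation}\label{one}
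\Bigl|\frac{H_N(\sigma_t^\ell)}N-E(h)\Bigr|\le\frac\varepsilon2+\frac2\beta+h|\bar m_N-M'(h)|<\varepsilon.
\end{equation}
For $\ell\ne\ell'$, Theorem \ref{chaos} shows that w.o.p.
\begin{equation}\label{two}
|R(\sigma_t^\ell,\sigma_t^{\ell'})-q_h|<\varepsilon.
\end{equation}
By exchangeability, there is a single $K_0$ such that each of these events fails with probability at most $K_0e^{-N/K_0}$. Let $n=\lceil e^{N/(3K_0)}\rceil$. Then \eqref{one} and \eqref{two} hold for all distinct $\ell,\ell'\le n$, except with probability at most
\[
n^2K_0e^{-N/K_0}\le4K_0e^{-N/(3K_0)}.
\]
On this event take $S_N(h)=\{\sigma_t^1,\dots,\sigma_t^n\}$. These points are distinct because $q_h+\varepsilon<1$, which gives $(i)$ for any $K\ge4K_0$. Properties $(ii)$ and $(iv)$ are \eqref{one} and \eqref{two}, and $(iii)$ holds because $S_N(h)\subset A$. The existence of such a set is an event determined by $H_N$ alone, so the auxiliary randomness can be discarded. Finally, we enlarge $K$ so that $Ke^{-N/K}\ge1$ for the finitely many excluded values of $N$.
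\end{proof}

\begin{remark}
The levels $E(h)$ fill the interval $(0,M(0)]$, as shown in \cite[Proposition 1]{CHL}. This also follows from \eqref{slice}. Since $M$ is convex and differentiable, $E$ is continuous and nonincreasing on $[0,\infty)$, with $E(0)=M(0)$. Moreover,
\[
0\le E(h)=\lim_{N\to\infty}\frac1N\e\max_AH_N\le\limsup_{N\to\infty}\Bigl(\frac{2\xi(1)\log|A|}N\Bigr)^{1/2}.
\]
As $h\to\infty$, the bounds $M(h)\ge h$ and $M'\le1$ force $M'(h)\to1$, so the right side tends to zero.
\end{remark}

\end{document}
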